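\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\tall}{\mathrm{tall}}
\newcommand{\wide}{\mathrm{wide}}
\newcommand{\bal}{\mathrm{bal}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ms}{\mathsf s}
\newcommand{\mn}{\mathsf u}
\newcommand{\mv}{\mathsf v}
\newcommand{\mw}{\mathsf w}
\newcommand{\dconv}{\stackrel{d}{\longrightarrow}}
\allowdisplaybreaks

\begin{document}
\title{\normalsize\bf FACTOR-BASED IMPUTATION WITHOUT GROWTH RESTRICTIONS:\\
OPTIMAL RATES AND THE EXACT RANGE OF NORMAL INFERENCE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
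This paper determines how well the common component of a $T\times N$ panel can be
estimated from a \textsc{tall} block of $N_o$ units and a \textsc{wide} block of $T_o$
periods. The factors are strong, the errors are correlated in both directions with an
unknown pattern, and $N_o$ and $T_o$ may diverge arbitrarily slowly. We obtain the minimax
rate for every cell, with no logarithmic gap. Three of the four rates of Bai and Ng (2021)
need no growth restriction. The fourth acquires a term $(N_oT_o)^{-1/2}$ and a term that
reflects the error dependence. A necessary and sufficient condition is given for the
complete-data limit distribution to be attainable, and an estimator based on robust
regressions attains it in that whole range. The method also gives the optimal rate for the
average treatment effect on the treated, even when the number of pre-treatment periods is
fixed.
\end{abstract}

\section{Introduction}

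Many incomplete panels contain $N_o$ units that are observed in all $T$ periods, and $T_o$
periods in which all $N$ units are observed. Bai and Ng (2021) show that under a strong
factor structure these two blocks suffice to estimate each entry of the common component
$C$. Their main result, Proposition 3, gives asymptotic normality at four rates. The rate
in the balanced block, where the two blocks overlap, is the complete-data rate
$\delta_{NT}=\min(\sqrt N,\sqrt T)$. The result assumes
\begin{equation}\label{eq:BN}
\frac{\max(\sqrt N,\sqrt T)}{\min(N_o,T_o)}\to0 .
\end{equation}
It leaves open whether (\ref{eq:BN}) is needed, and what can be achieved when it fails.

We answer both questions for all $N\ge N_o\to\infty$ and $T\ge T_o\to\infty$. Dependence is
measured by two exponents $p,q\in[0,2)$. The rows of the serial covariance matrix of the
errors are bounded in $\ell_p$, and those of the cross-sectional covariance matrix are
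bounded in $\ell_q$. Bai and Ng take $p=q=1$. Outside the balanced block their rates are
optimal, and they can be attained with a normal limit whatever the sizes. The balanced
block is the harder case. There the minimax rate is $\rho+b$, where
\begin{equation}\label{eq:rate}
\rho=\sqrt{\frac1N+\frac1T+\frac1{N_oT_o}},\qquad
b=\min\bigg\{N_o^{-1/q}+T_o^{-1/p},\ \sqrt{\frac1{N_o}-\frac1N},\
\sqrt{\frac1{T_o}-\frac1T}\bigg\}.
\end{equation}
The first part is sampling error. The second arises because a small change in a loading can
be offset exactly by a change in the error covariances. The normal limit implied by
sampling error alone is attainable if and only if $b/\rho\to0$. The complete-data limit is
attainable if and only if
\begin{equation}\label{eq:iff}
\delta_{NT}\Big(\frac1{\sqrt{N_oT_o}}+b\Big)\to0 .
\end{equation}
In particular, if $p,q<1$ and $N_o\asymp T_o$, asymptotic normality at the optimal rate
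holds in every cell however large $N$ and $T$ are. This covers errors whose correlations
decay geometrically in some unknown ordering.

The analysis differs from recent work on matrix completion, such as Choi and Yuan (2023)
and Yan and Wainwright (2024). Those papers weaken the factor strength, take the errors to
be independent, and concentrate on the missing cells. We keep strong factors and ask what
dependence and block size permit. The lower bounds apply to every estimator, and the upper
bounds require only moment conditions.

The same tools apply to program evaluation. With $N_o$ control units and $N_m$ treated
units, the optimal rate for the average effect on the treated in a given period is
$N_o^{-1/2}+N_m^{-1/2}+T^{-1/p}$. The number of pre-treatment periods does not enter, and it
can be as small as the number of factors.

Section 2 sets out the model. Section 3 reviews earlier work and presents the estimator.
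Section 4 contains the upper and lower bounds, Section 5 treats counterfactuals, and Section
6 concludes. Proofs are in the Appendix.

\section{Preliminaries}

The $T\times N$ data matrix is $X=C+e$ with $C=F\Lambda'$, so that
$X_{it}=F_t'\Lambda_i+e_{it}$ for unit $i$ and period $t$. The number of factors $r$ is
fixed and known. Limits are taken along sequences of models. The sizes, the cell $(i,t)$
and the law of $(F,\Lambda,e)$ may change along a sequence, while $r,p,q$ and a constant $M$
do not. We write $\|\cdot\|$ for the Frobenius norm and $\|\cdot\|_\op$ for the operator
norm, and put $A^+=(A'A)^{-1}A'$ and $P_A=AA^+$. By convention $0^0=0$ and $n^{-1/0}=0$.

The following conditions concern a completely observed $n\times m$ block $Y=AB'+\cE$, which
will be a submatrix of $X$ or of $X'$. The rows of $A$ and $B$ are $A_j'$ and $B_l'$. The
$\sigma$-field $\cF$ may be either trivial or generated by $(F,\Lambda)$. Put
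\[
\Sigma=E(\cE\cE'/m\mid\cF),\qquad W=\cE\cE'/m-\Sigma .
\]

\paragraph{Assumption A$_q$:} For all $j,k\le n$ and $l\le m$:
\begin{itemize}
\item[(a)] (Strong factors) $E\|A_j\|^4$, $E\|B_l\|^4$ and $E\cE_{jl}^4$ are at most $M$, and
$(A'A/n)^{-1}$ and $(B'B/m)^{-1}$ are $O_p(1)$.
\item[(b)] (Sums of errors) $E\|\sum_lB_l\cE_{jl}\|^2\le Mm$,
$E\|\sum_jA_j\cE_{jl}\|^2\le Mn$ and $E\|A'\cE B\|^2\le Mnm$.
\item[(c)] (Products of errors) $EW_{jk}^2\le M/m$ and $E\|\sum_kA_kW_{jk}\|^2\le Mn/m$.
\item[(d)] (Dependence) $|\Sigma_{jk}|\le\tau_{jk}\le M$ for nonrandom $\tau_{jk}$ with
$\sum_k\tau_{jk}^q\le M$.
\end{itemize}

Parts (a)--(c) are moment conditions of the kind in Assumptions A--D and F of Bai (2003).
They will be imposed on both a block and its transpose, so they are not literally implied by
the list in Bai and Ng (2021). On the other hand, we do not need eighth moments, distinct
eigenvalues or block stationarity. Part (d) is the sparsity class of Bickel and Levina (2008)
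and Fan, Liao and Mincheva (2013). The value $q=1$ is the usual summability condition, $q=0$
allows a bounded number of nonzero covariances in each row, and $q>1$ allows covariances that
are not summable. The positions of the large covariances are unknown.

\section{Missing Data}

Several distribution theories for factor models with missing data allow dependent errors.
Jin, Miao and Su (2021) assume that cells are missing at random. Xiong and Pelger (2023) allow
general patterns with observed fractions bounded away from zero. Cahan, Bai and Ng (2023) use
a separate sample for each unit and retain (\ref{eq:BN}). For i.i.d.\ errors, Choi and Yuan
(2023) prove normality with weaker factors, and Yan and Wainwright (2024) attain a
Cram\'er--Rao bound for the missing cells in the Gaussian case. Bordino, Berrett and Klopp
(2026) study bilinear forms of the missing block in multilayer Gaussian panels. They find an
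error floor due to an $r\times r$ core matrix, and the term $1/(N_oT_o)$ in (\ref{eq:rate})
has a similar origin.

The obstacle to removing (\ref{eq:BN}) is already present in a single block. Principal
components estimate $A$ with a bias driven by $\Sigma A/n$. Under heteroskedasticity its rows
are of order $1/n$ even when $\Sigma$ is diagonal. This is negligible relative to the
sampling error $m^{-1/2}$ only if $\sqrt m/n\to0$. Zhang, Cai and Wu (2022) and Zhao and Chen
(2026) correct the bias when the support of $\Sigma$ is known. Netrapalli et al.\ (2014)
separate a low rank matrix from a sparse one with unknown support. Agarwal, Negahban and
Wainwright (2012) identify a non-identifiability term in the Frobenius risk of such
decompositions. What we need is an expansion for each row of $A$ that holds for unknown
support, under fourth moments, and with no relation between $n$ and $m$.

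\subsection{The Observed Blocks}

The cell $(i,t)$ is observed when $i\le N_o$ or $t\le T_o$. Put $N_m=N-N_o$ and $T_m=T-T_o$.
The blocks $X_\tall$, $X_\wide$ and $X_\bal$ have sizes $T\times N_o$, $T_o\times N$ and
$T_o\times N_o$, and \textsc{miss} denotes the unobserved block. Let $F_o$ be the first $T_o$
rows of $F$, and $\Lambda_o$ the first $N_o$ rows of $\Lambda$. Write
$X_{o,t}=(X_{kt})_{k\le N_o}$ and $X_{i,o}=(X_{is})_{s\le T_o}$, and similarly for $e$.

\paragraph{Assumption B$_{p,q}$:} The matrices $X_\tall$ and $X_\wide$ satisfy A$_p$, and their
transposes satisfy A$_q$. Part (b) also holds for \textsc{bal} and for the parts of
\textsc{tall} and \textsc{wide} outside it.

\medskip
The next assumption is optional. It makes it unnecessary to tune the estimator to $p$ and $q$.

\paragraph{Assumption C:} (linear errors) $\cF$ is generated by $(F,\Lambda)$, and
$\mathrm{vec}(e)=\Psi\xi$ for an $\cF$-measurable matrix $\Psi$ with $\|\Psi\|_\op\le M$. Given
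$\cF$, the finitely or countably many $\xi_l$ are independent, with mean zero, variance one and
fourth moment at most $M$.

\subsection{Anchor Regressions}

Let $S=YY'/m$. Without errors, every row of $S$ would be a linear combination of $r$ suitable
anchor rows, and the coefficients would give $A$ up to rotation. Under part (d), $\Sigma$
spoils this relation appreciably in only a small share of the columns. This suggests a robust
regression. We use the smoothed Huber loss $\ell_h(y)=\sqrt{h^2+y^2}$.

\paragraph{Algorithm ANCHOR} The inputs are $Y$ and a working exponent $\bar q\in[0,1]$, whose
default value is $1$. Put $h=(n/m)^{1/(2-\bar q)}$.
\begin{itemize}
\item[1.] For $J=(j_1,\dots,j_r)\in\{1,\dots,n\}^r$ let $x_k=(S_{j_1k},\dots,S_{j_rk})'$ and
$G_J=n^{-1}\sum_kx_kx_k'$. Draw $J$ with probability proportional to $\det G_J$.
\item[2.] For each $j\le n$, let $\hat A_j$ minimize $\sum_k\ell_h(S_{jk}-a'x_k)$ over
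$a\in\mathbb R^r$. Output $\hat A=(\hat A_1,\dots,\hat A_n)'$.
\end{itemize}

With a quadratic loss, Step 2 is close to the instrumental variable estimators of Madansky
(1964) and H\"agglund (1982). Han (2008) uses an absolute loss to guard against invalid
instruments. Step 1 is the volume sampling of Deshpande et al.\ (2006). Here and below, an
estimator is set to zero when it is undefined, an event whose probability tends to zero.

We always take $\bar q=1$ or $\bar q=\min(q,1)$. Call $\bar q$ \emph{suitable} if
$\bar q=\min(q,1)$ or if Assumption C holds. Thus the default is suitable for $q\ge1$, and under
Assumption C it is suitable for every $q$. For vectors $R_j$, write
$|R|_{a,I}=(|I|^{-1}\sum_{j\in I}\|R_j\|^a)^{1/a}$.

\begin{lemma}\label{lem:block}
Suppose that $Y$ satisfies A$_q$ with $0\le q<2$, and that $n,m\to\infty$. There is an
$r\times r$ matrix $H$, invertible with probability tending to one, such that
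\[
H\hat A_j=A_j+Z_j+R_j,\qquad Z_j=(B'B)^{-1}\sum_lB_l\cE_{jl},
\]
and the following hold for every sequence of nonempty nonrandom sets
$I\subset\{1,\dots,n\}$.
\begin{itemize}
\item[a.] $|R|_{2,I}=O_p(m^{-1/2}+n^{-1/q})$.
\item[b.] Let $\rho\ge m^{-1/2}$ be any sequence with $n^{-1/q}=o(\rho)$. If $\bar q$ is
suitable, or if $1/n=o(\rho)$, then $|R|_{4/3,I}=o_p(\rho)$.
\end{itemize}
\end{lemma}

The term $Z_j$ is the error of the least squares regression on the true $B$. The lemma thus
replaces the condition $\sqrt m/n\to0$ by $\sqrt m/n^{1/q}\to0$.

We apply it to the loadings in \textsc{tall} and to the factors in \textsc{wide}, which reverses
the assignment in the \textsc{tw} algorithm of Bai and Ng. Write
\[
b_0=N_o^{-1/q}+T_o^{-1/p},\qquad d_N=(N_o^{-1}-N^{-1})^{1/2},\qquad
d_T=(T_o^{-1}-T^{-1})^{1/2},
\]
so that $b=\min(b_0,d_N,d_T)$.

\paragraph{Algorithm RTW (robust tall-wide)}
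\begin{itemize}
\item[1.] Apply \textsc{anchor} to $X_\tall'$ with working exponent $\bar q$, giving the
$N_o\times r$ matrix $\hat\Lambda$.
\item[2.] Apply \textsc{anchor} to $X_\wide$ with working exponent $\bar p$, giving the
$T_o\times r$ matrix $\hat F$.
\item[3.] Compute $\hat C^\tall=X_\tall P_{\hat\Lambda}$, $\hat C^\wide=P_{\hat F}X_\wide$ and
$\hat C^\bal=P_{\hat F}X_\bal P_{\hat\Lambda}$. For a missing cell compute
\[
\hat C^{\mathrm{miss}}_{it}=X_{o,t}'\hat\Lambda\,(\hat F'X_\bal\hat\Lambda)^{-1}\hat F'X_{i,o}.
\]
\item[4.] Outside \textsc{bal} exactly one of these is defined, and it is $\hat C_{it}$. In
\textsc{bal} use $\hat C^\bal_{it}$, $\hat C^\tall_{it}$ or $\hat C^\wide_{it}$ according as $b$
equals $b_0$, $d_N$ or $d_T$.
\end{itemize}
The formula for the missing cells has the Schur complement form used by Cai, Cai and Zhang
(2016).

\section{Properties of $\hat C$}

Let $N_t\in\{N_o,N\}$ be the number of units observed in period $t$, and let
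$T_i\in\{T_o,T\}$ be the number of periods observed for unit $i$. Define
\begin{gather*}
u_{it}(n)=\Lambda_i'\Big(\sum_{k\le n}\Lambda_k\Lambda_k'\Big)^{-1}\sum_{k\le n}\Lambda_ke_{kt},
\qquad
v_{it}(m)=F_t'\Big(\sum_{s\le m}F_sF_s'\Big)^{-1}\sum_{s\le m}F_se_{is},\\
w_{it}=F_t'(F_o'F_o)^{-1}F_o'\,e_\bal\,\Lambda_o(\Lambda_o'\Lambda_o)^{-1}\Lambda_i .
\end{gather*}
The leading term of the estimation error and its order of magnitude are
\[
L_{it}=u_{it}(N_t)+v_{it}(T_i)+w_{it}\,1\{(i,t)\in\textsc{bal}\},\qquad
\rho_{it}=\Big(\frac1{N_t}+\frac1{T_i}+\frac1{N_oT_o}\Big)^{1/2}.
\]
The term $w_{it}$ appears because only the balanced block reveals how the basis of
$\hat F$ is aligned with the basis of $\hat\Lambda$.

\begin{proposition}\label{prop:upper}
Suppose that B$_{p,q}$ holds with $p,q\in[0,2)$, and that $N_o,T_o\to\infty$.
\begin{itemize}
\item[a.] For $(i,t)$ outside \textsc{bal}, including every missing cell,
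\begin{equation}\label{eq:exp}
\hat C_{it}-C_{it}=L_{it}+o_p(\rho_{it}).
\end{equation}
\item[b.] For $(i,t)\in$ \textsc{bal}, $\hat C_{it}-C_{it}=O_p(\rho_{it}+b)$.
\item[c.] For $(i,t)\in$ \textsc{bal}, (\ref{eq:exp}) holds if $b/\rho_{it}\to0$ and the working
exponents are suitable.
\end{itemize}
\end{proposition}

As in Bai and Ng (2021), normality now follows from a central limit theorem for the leading
term. If $L_{it}/\sqrt{\mathbb V_{it}}\dconv N(0,1)$ and $\rho_{it}^2/\mathbb V_{it}=O_p(1)$,
then (\ref{eq:exp}) gives
\[
\frac{\hat C_{it}-C_{it}}{\sqrt{\mathbb V_{it}}}\dconv N(0,1),
\]
and $\mathbb V_{it}$ may be replaced by any ratio-consistent estimate.

For primitive conditions, write $L_{it}=c'\mathrm{vec}(e)$. The weight vectors of $u$, $v$ and
$w$ have inner products $O_p(1/(N_tT_i))$, $O_p(1/(NT_o))$ and $O_p(1/(N_oT))$, all of which are
$o_p(\rho_{it}^2)$. Hence in \textsc{bal}
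\begin{equation}\label{eq:var}
\|c\|^2=\Lambda_i'(\Lambda'\Lambda)^{-1}\Lambda_i+F_t'(F'F)^{-1}F_t
+\Lambda_i'(\Lambda_o'\Lambda_o)^{-1}\Lambda_i\;F_t'(F_o'F_o)^{-1}F_t+o_p(\rho_{it}^2).
\end{equation}
Elsewhere only the first two terms appear, computed from $N_t$ units and $T_i$ periods. Fourth
moments imply that the largest entry of $c$ is $o_p(\rho_{it})$ in absolute value. Suppose that
Assumption C holds, that $\Psi\Psi'\succeq I/M$, that the absolute column sums of $\Psi$ are
bounded, and that $1/\|F_t\|$ and $1/\|\Lambda_i\|$ are $O_p(1)$. Then Lyapunov's theorem applies
with $\mathbb V_{it}=\|\Psi'c\|^2$.

\subsection{Lower Bounds}

The converse holds even when the errors are close to Gaussian white noise. Let $\mathcal M$ be
the class of model sequences with the following properties, where $M$ is a sufficiently large
constant depending only on $r$.
\begin{itemize}
\item[i.] Assumptions B$_{p,q}$ and C hold, and all factors and loadings are bounded by $M$.
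\item[ii.] $e=z+e^*$, where $z$ has i.i.d.\ $N(0,1)$ entries independent of $\cF$, and the
conditional second moment matrix of $\mathrm{vec}(e^*)$ tends to zero in operator norm.
\item[iii.] $\Lambda_i'(n^{-1}\sum_{k\le n}\Lambda_k\Lambda_k')^{-1}\Lambda_i$ tends to one in
probability for $n=N_o$ and $n=N$, and likewise for $F_t$.
\end{itemize}
By (\ref{eq:var}), $L_{it}/\rho_{it}\dconv N(0,1)$ throughout $\mathcal M$.

\begin{proposition}\label{prop:lower}
Let $p,q\in[0,2)$. Fix any sequence of sizes with $N_o,T_o\to\infty$ and any estimator
$\tilde C_{it}$, possibly randomized. Put $b_{it}=b$ in \textsc{bal} and $b_{it}=0$ elsewhere.
\begin{itemize}
\item[a.] For some sequence in $\mathcal M$,
\[
\liminf P\Big(|\tilde C_{it}-C_{it}|\ge\frac{\rho_{it}+b_{it}}{13}\Big)\ge\frac13 .
\]
\item[b.] Let $(i,t)\in$ \textsc{bal}. Suppose that
$(\tilde C_{it}-C_{it})/\tilde\rho\dconv N(0,1)$ throughout $\mathcal M$ for a nonrandom
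sequence $0<\tilde\rho\le\rho_{it}$. Then $\tilde\rho/\rho_{it}\to1$ and $b/\rho_{it}\to0$.
\end{itemize}
\end{proposition}

Part (a) shows that all rates in Proposition \ref{prop:upper} are minimax. Part (b) shows that
the variance in \textsc{bal} cannot be reduced over $\mathcal M$, and that the condition in
Proposition \ref{prop:upper}(c) cannot be weakened.

\begin{corollary}\label{cor}
Let $p,q\in[0,2)$, $N_o,T_o\to\infty$ and $(i,t)\in$ \textsc{bal}.
\begin{itemize}
\item[a.] An estimator that satisfies (\ref{eq:exp}) whenever B$_{p,q}$ holds exists if and only
if $b/\rho_{it}\to0$.
\item[b.] An estimator whose error has the complete-data form
$u_{it}(N)+v_{it}(T)+o_p(\delta_{NT}^{-1})$ whenever B$_{p,q}$ holds exists if and only if
(\ref{eq:iff}) holds.
\end{itemize}
When either condition fails, the corresponding normal limit is also unattainable.
\end{corollary}

As an example, let $N=T=n$, $N_o\asymp n^{x}$ and $T_o\asymp n^{y}$ with $0<x,y<1$.
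\begin{center}
\begin{tabular}{ll}\hline
Condition (\ref{eq:BN}) holds & $x>1/2$ and $y>1/2$\\
Complete-data limit is attainable & $x+y>1$, $x>q/2$ and $y>p/2$\\
Expansion (\ref{eq:exp}) is attainable & $\min(x/q,\,y/p)>\min(1,\,x+y)/2$\\ \hline
\end{tabular}
\end{center}
With $x=y=0.3$ and $p,q<1$, the estimate in \textsc{bal} is asymptotically normal at rate
$n^{0.3}$. Either block alone gives only $n^{0.15}$.

\paragraph{Remark 1:} For $p=q=1$ and $N_m,T_m\to\infty$, the models used to prove Proposition
\ref{prop:lower} also satisfy Assumptions A, C and D of Bai and Ng (2021). If in addition
$N\asymp T$, and $N_o/N$ and $T_o/T$ stay away from one, then (\ref{eq:iff}) reduces to
(\ref{eq:BN}). In that case their condition is necessary for every estimator. The hard models
have correlations that differ slightly between sub-blocks. We make no claim of optimality over
the smaller class in which these correlations are exactly equal.

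\paragraph{Remark 2:} With the default working exponents, $p$ and $q$ enter only through Step 4.
If $N_o\asymp T_o$, and $N_o/N$ and $T_o/T$ stay away from one, that step eventually selects
$\hat C^\bal$ for all $p,q<2$. In general, the rate can be attained at any prescribed confidence
level without knowing them. Let $\hat C^1_{it}$ be the one of $\hat C^\tall_{it}$ and
$\hat C^\wide_{it}$ whose error has the smaller order, and call that order $\rho_1$. Then
$\rho_1\le2\rho_{it}+\min(d_N,d_T)$. Move $\hat C^\bal_{it}$ to the nearest point of the interval
$\hat C^1_{it}\pm K\rho_1$. For large $K$ this interval contains $C_{it}$ with the prescribed
probability. The error is then at most the smaller of $2K\rho_1$ and
$|\hat C^\bal_{it}-C_{it}|=O_p(\rho_{it}+b_0)$.

\paragraph{Remark 3:} The randomization can be removed by taking the median of $\hat C_{it}$ over
the anchors, given the data. By Markov's inequality this at most doubles each error probability,
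so Proposition \ref{prop:upper} is unchanged.

\section{Estimation of Treatment Effects}

Let $X$ be the matrix of untreated potential outcomes, with no covariates. The units $i>N_o$ are
treated after period $T_o$, and their treated outcomes $Y_{it}(1)$ are observed. A bar denotes an
average over the $N_m$ treated units. For $t>T_o$, the sample average effect on the treated is
$\theta_t=\bar Y_t(1)-\bar X_t$.

Proposition 4 of Bai and Ng (2021) gives the rate $\min(\sqrt{N_o},\sqrt{N_m})$ under
(\ref{eq:BN}), so $T_o$ must grow faster than $\sqrt N$. Imbens, Kallus and Mao (2021) observe
that post-treatment outcomes of the controls make inference possible with fixed $T_o$; see also
Lei and Ross (2023). Those approaches use known restrictions on the errors or auxiliary
information. Lemma \ref{lem:block} lets us exploit the same observation when the pattern of
serial correlation is unknown.

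\paragraph{Algorithm ATT-RTW} Apply \textsc{anchor} to $X_\tall$ with working exponent $\bar p$.
This gives a $T\times r$ matrix $\tilde F$, whose first $T_o$ rows form $\tilde F_o$. Output
\[
\hat\theta_t=\bar Y_t(1)-\tilde F_t'\tilde F_o^+(\bar X_1,\dots,\bar X_{T_o})'.
\]

\paragraph{Assumption D$_p$:} $X_\tall$ satisfies A$_p$, both $(F_o'F_o/T_o)^{-1}$ and
$\bar\Lambda$ are $O_p(1)$, and $E\bar e_s^2\le M/N_m$ for all $s$.

\begin{proposition}\label{prop:att}
Suppose that D$_p$ holds with $0\le p<2$, and that $N_o,T\to\infty$. The sizes $T_o\ge r$ and
$N_m\ge1$ are arbitrary. Put $\rho_\theta=(N_o^{-1}+N_m^{-1})^{1/2}$ and
$\varepsilon_s=\bar e_s-\bar\Lambda'\Lambda_o^+e_{o,s}$.
\begin{itemize}
\item[a.] $\hat\theta_t-\theta_t=O_p(\rho_\theta+T^{-1/p})$.
\item[b.] If $T^{-1/p}=o(\rho_\theta)$ and $\bar p$ is suitable, then
\[
\hat\theta_t-\theta_t=\varepsilon_t-F_t'(F_o'F_o)^{-1}\sum_{s\le T_o}F_s\varepsilon_s
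+o_p(\rho_\theta).
\]
\item[c.] Let $\tilde\theta_t$ be any estimator, and let $M$ be large enough given $r$. For an
absolute $c>0$, some sequence satisfying C and D$_p$ has
\[
\liminf P\big(|\tilde\theta_t-\theta_t|\ge c(\rho_\theta+T^{-1/p})\big)\ge1/3 .
\]
If $T^{-1/p}/\rho_\theta\not\to0$, then along some such sequence
$(\tilde\theta_t-\theta_t)/\rho_\theta$ either is not tight or has a subsequential limit law that
does not have mean zero.
\end{itemize}
\end{proposition}

For $p=1$ the condition in (b) is $\min(N_o,N_m)=o(T^2)$. It involves the length of the whole
panel and not that of the pre-treatment sample. If the errors are i.i.d.\ with variance
$\sigma^2$ and independent of $(F,\Lambda)$, the leading term has conditional variance
\[
\sigma^2\big[N_m^{-1}+\bar\Lambda'(\Lambda_o'\Lambda_o)^{-1}\bar\Lambda\big]
\big[1+F_t'(F_o'F_o)^{-1}F_t\big],
\]
and it is asymptotically normal when $N_m\to\infty$. The second bracket is the cost of a short
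pre-treatment sample. Transposing the panel gives the same results for the time-averaged effect
on a single treated unit. When $T_o,N\to\infty$, its optimal rate is
$T_o^{-1/2}+T_m^{-1/2}+N^{-1/q}$ for any number $N_o\ge r$ of controls.

\section{Conclusion}

With strong factors, each entry of the common component can be estimated at the minimax rate
however slowly the observed blocks grow. Outside the balanced block, normal inference needs no
growth restriction. Inside it, (\ref{eq:iff}) is the exact condition for missing data to be
asymptotically costless, and (\ref{eq:rate}) gives the cost when the condition fails. We have not
treated weak factors, variance estimation under general dependence, or finite sample performance.
Cells that happen to be observed inside \textsc{miss} are ignored by the estimator, and the lower
bounds assume that there are none.

\section*{References}
{\small
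\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt\parsep=1pt}
\item Agarwal, A., Negahban, S. and Wainwright, M. (2012). Noisy matrix decomposition via convex
relaxation: optimal rates in high dimensions. \emph{Annals of Statistics} 40.
\item Bai, J. (2003). Inferential theory for factor models of large dimensions.
\emph{Econometrica} 71.
\item Bai, J. and Ng, S. (2021). Matrix completion, counterfactuals, and factor analysis of
missing data. \emph{Journal of the American Statistical Association} 116.
\item Bickel, P. and Levina, E. (2008). Covariance regularization by thresholding.
\emph{Annals of Statistics} 36.
\item Bordino, A., Berrett, T. and Klopp, O. (2026). Estimation of linear functionals in
multilayer panels under staggered adoption. arXiv:2607.06330.
\item Cahan, E., Bai, J. and Ng, S. (2023). Factor-based imputation of missing values and
covariances in panel data of large dimensions. \emph{Journal of Econometrics} 233.
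\item Cai, T., Cai, T. T. and Zhang, A. (2016). Structured matrix completion with applications to
genomic data integration. \emph{Journal of the American Statistical Association} 111.
\item Choi, J. and Yuan, M. (2023). Matrix completion when missing is not at random and its
applications in causal panel data models. arXiv:2308.02364.
\item de Jong, P. (1987). A central limit theorem for generalized quadratic forms.
\emph{Probability Theory and Related Fields} 75.
\item Deshpande, A., Rademacher, L., Vempala, S. and Wang, G. (2006). Matrix approximation and
projective clustering via volume sampling. \emph{Theory of Computing} 2.
\item Fan, J., Liao, Y. and Mincheva, M. (2013). Large covariance estimation by thresholding
principal orthogonal complements. \emph{Journal of the Royal Statistical Society B} 75.
\item H\"agglund, G. (1982). Factor analysis by instrumental variables methods.
\emph{Psychometrika} 47.
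\item Han, C. (2008). Detecting invalid instruments using $L_1$-GMM. \emph{Economics Letters} 101.
\item Imbens, G., Kallus, N. and Mao, X. (2021). Controlling for unmeasured confounding in panel
data using minimal bridge functions: from two-way fixed effects to factor models.
arXiv:2108.03849.
\item Jin, S., Miao, K. and Su, L. (2021). On factor models with random missing: EM estimation,
inference, and cross validation. \emph{Journal of Econometrics} 222.
\item Lei, L. and Ross, B. (2023). Estimating counterfactual matrix means with short panel data.
arXiv:2312.07520.
\item Madansky, A. (1964). Instrumental variables in factor analysis. \emph{Psychometrika} 29.
\item Netrapalli, P., Niranjan, U., Sanghavi, S., Anandkumar, A. and Jain, P. (2014). Non-convex
robust PCA. \emph{Advances in Neural Information Processing Systems} 27.
\item Xiong, R. and Pelger, M. (2023). Large dimensional latent factor modeling with missing
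observations and applications to causal inference. \emph{Journal of Econometrics} 233.
\item Yan, Y. and Wainwright, M. (2024). Entrywise inference for missing panel data: a simple and
instance-optimal approach. arXiv:2401.13665.
\item Zhang, A., Cai, T. T. and Wu, Y. (2022). Heteroskedastic PCA: algorithm, optimality, and
applications. \emph{Annals of Statistics} 50.
\item Zhao, D. and Chen, J. (2026). Factor model estimation for high-dimensional time series with
heteroskedastic noise. arXiv:2610.00766.
\end{list}}

\newpage
\setcounter{equation}{0}
\setcounter{lemma}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\thelemma}{A.\arabic{lemma}}
\section*{Appendix A}

We write $\av{y}=n^{-1}\sum_{k\le n}y_k$; the average is always over the index $k$. The letters
$c$ and $K$ denote positive constants, and $\cK$ denotes an $O_p(1)$ random variable. Their values
may change from line to line. Other symbols introduced inside a proof are local to it. We start
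with a deterministic bound for robust regression.

\begin{lemma}\label{lem:reg}
Let $x_k\in\mathbb R^r$ satisfy $\av{\|x\|^4}\le K_0$ and $\av{xx'}\succeq I/K_0$, where
$K_0\ge1$. Let $\mv_k=\ms_k+\mn_k$ and $\sigma=\av{\mn^2}^{1/2}$, and let $\hat d$ minimize
$\av{\ell_h(\mv-x'd)}$. There are $c_0$ and $K$, depending only on $K_0$, with the following
property. If $\lambda\ge0$ and $|\ms_k|>\lambda$ for at most $c_0n$ indices, then
\begin{align}
\|\hat d\|&\le K(h+\lambda+\sigma),\label{eq:r1}\\
\|\hat d\|&\le K\Theta,\qquad
\Theta=\lambda+\av{(1+\|x\|)\min(|\ms|,h)}+\|\av{x\mn}\|
+\sigma\min\big(1,\sqrt{\sigma/h}\big).\label{eq:r2}
\end{align}
\end{lemma}

\paragraph{Proof of Lemma \ref{lem:reg}.}
H\"older's inequality gives
$\av{|x'd|}\ge\av{(x'd)^2}^{3/2}\av{(x'd)^4}^{-1/2}\ge K_0^{-2}\|d\|$.
We have $|y|\le\ell_h(y)\le|y|+h$. Also, $|\mv-y|-|\mv|$ is at least $|y|-2|\mv|$ and at least
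$-|y|$. Use the first of these bounds where $|\ms_k|\le\lambda$ and the second elsewhere. Then
\[
0\ge\av{\ell_h(\mv-x'\hat d)-\ell_h(\mv)}
\ge\big(K_0^{-2}-2K_0^{1/4}c_0^{3/4}\big)\|\hat d\|-2(\lambda+\sigma)-h .
\]
A small $c_0$ gives (\ref{eq:r1}).

For (\ref{eq:r2}) put $\Phi(d)=h\av{\ell_h(\mv-x'd)}$ and $\chi=h\ell_h'$. Then $|\chi|\le h$,
$\chi'(y)=(1+y^2/h^2)^{-3/2}$ and $|\chi(y)-y|\le|y|\min(1,\sqrt{|y|/h})$. In particular
$|\chi(\mv_k)-\chi(\mn_k)|\le2\min(|\ms_k|,h)$. Since
$\av{\|x\||\mn|}\le K_0^{1/4}\sigma$ and $\av{\|x\||\mn|^{3/2}}\le K_0^{1/4}\sigma^{3/2}$, we get
\[
\|\nabla\Phi(0)\|=\|\av{x\chi(\mv)}\|\le K_1\Theta,\qquad K_1=2K_0^{1/4}.
\]
Let $c_1=1/(12K_0^3)$ and suppose that $\Theta<c_1h$. Then $\sigma^2\le c_1h^2$. Each of the
inequalities $|\ms_k|>h$, $|\mn_k|>h$ and $\|x_k\|^4>K_0/c_1$ holds for at most $c_1n$ indices.
Dropping these indices lowers $\av{xx'}$ by at most $\sqrt{3c_1K_0}=1/(2K_0)$ in operator norm.
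For the remaining indices and $\|d\|\le h$, the ratio $|\mv_k-x_k'd|/h$ is bounded. Hence
$\nabla^2\Phi\succeq\mu I$ on this ball, with $\mu>0$ depending only on $K_0$.

If also $K_1\Theta<\mu h/2$, then $\Phi(d)>\Phi(0)$ whenever $2K_1\Theta/\mu<\|d\|\le h$.
Convexity then gives $\|\hat d\|\le2K_1\Theta/\mu$. In all other cases $h\le K\Theta$. Since
$\sigma\le h+\Theta$ and $\lambda\le\Theta$, (\ref{eq:r2}) then follows from (\ref{eq:r1}).
\hfill$\square$

\paragraph{Proof of Lemma \ref{lem:block}.}
Put $\epsilon=m^{-1/2}$, $\nu=n^{-1/q}$ and $\kappa=h/\epsilon$. The definition of $h$ gives
\begin{equation}\label{eq:h}
\kappa^{2-\bar q}=n\epsilon^{\bar q},\qquad h^{1-\bar q}/n=\epsilon/\kappa .
\end{equation}
Write $y_j=\bar O(a)$ if, with probability tending to one, $\|y_j\|\le\cK a\zeta_j$ for all $j$.
Here $\cK$ must not depend on $j$, the variables $\zeta_j$ must not depend on the anchors, and
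$\max_jE\zeta_j^2=O(1)$. This implies $|y|_{2,I}=O_p(a)$ for every nonrandom $I$.

Let $\Sigma_B=B'B/m$, $A^*=A+Z$ and $U=W-Z\Sigma_BZ'$. Splitting $Y$ into $YP_B$ and $Y(I-P_B)$
gives the identity
\begin{equation}\label{eq:S}
S=A^*\Sigma_BA^{*\prime}+\cE(I-P_B)\cE'/m=A^*\Sigma_BA^{*\prime}+\Sigma+U .
\end{equation}
Parts (a)--(c) of A$_q$ imply $A_j=\bar O(1)$ and
\begin{equation}\label{eq:basic}
Z_j=\bar O(\epsilon),\qquad \av{W_{jk}^2+U_{jk}^2}^{1/2}=\bar O(\epsilon),\qquad
\av{A_kU_{jk}}=\bar O(\epsilon n^{-1/2}+\epsilon^2).
\end{equation}
Moreover $S_{kk}^{1/2}\le\cK a_k$, where $a_k=1+\|A_k\|+(m^{-1}\sum_l\cE_{kl}^2)^{1/2}$ has a
bounded fourth moment.

\medskip\noindent\emph{Step 1: the anchors.}
Let $\lambda_r$ be the $r$th largest eigenvalue of $S$. The first equality in (\ref{eq:S}) and
$A^{*\prime}A^*/n=A'A/n+o_p(1)$ show that $n/\lambda_r=O_p(1)$. For distinct indices, $G_J$ is a
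principal submatrix of $S^2/n$. The sum of the principal minors of order $r$ is the $r$th
elementary symmetric function of the eigenvalues, so $\sum_J\det G_J\ge(\lambda_r^2/n)^r$.

Let $P^u$ be the law under which $J$ is uniform on $\{1,\dots,n\}^r$ and independent of
everything else. Let $\pi(J)$ be the density of the actual law $P$ with respect to $P^u$.
Hadamard's inequality and $S_{jk}^2\le S_{jj}S_{kk}$ give
\begin{equation}\label{eq:pi}
\pi(J)\le(n/\lambda_r)^{2r}\det G_J
\le(n/\lambda_r)^{2r}\av{S_{kk}}^r\prod_{l\le r}S_{j_lj_l}.
\end{equation}
Since $\av{S_{kk}^2}=O_p(1)$, it follows that $n^{-r}\sum_J\pi(J)^2=O_p(1)$. By the
Cauchy--Schwarz inequality, events whose $P^u$-probability tends to zero also have
$P$-probability tending to zero. We refer to this as contiguity. In particular, an array that is
$\bar O(a)$ is $O_p(a)$ at each anchor.

The first inequality in (\ref{eq:pi}) gives
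$P(\det G_J\le\eta\mid Y)\le\eta(n/\lambda_r)^{2r}$ for every $\eta>0$. Also
$\|x_k\|^2\le S_{kk}\sum_lS_{j_lj_l}\le\cK a_k^2$. Therefore
\begin{equation}\label{eq:design}
\av{\|x\|^4}=O_p(1),\qquad G_J^{-1}=O_p(1).
\end{equation}
Let a subscript $J$ select the anchor rows, and put $x_k^0=A_J\Sigma_BA_k$. Part (d) gives
$\av{\tau_{jk}^2}\le K/n$. With (\ref{eq:S}) and (\ref{eq:basic}), this yields
$\av{\|x-x^0\|^2}=o_p(1)$. Thus
$\av{x^0x^{0\prime}}=A_J\Sigma_B(A'A/n)\Sigma_BA_J'$ has an $O_p(1)$ inverse, and so do $A_J$ and
$A_J^*$.

\medskip\noindent\emph{Step 2: part (a).}
Set $H=A_J^{*\prime}$ and $\beta_j=H^{-1}A_j^*=\bar O(1)$. Then $H=O_p(1)$ and
$R_j=H(\hat A_j-\beta_j)$. By (\ref{eq:S}),
\[
S_{jk}-\beta_j'x_k=\ms_{jk}+\mn_{jk},\qquad
\ms_{jk}=\Sigma_{jk}-\beta_j'\Sigma_{Jk},\qquad \mn_{jk}=U_{jk}-\beta_j'U_{Jk}.
\]
By (\ref{eq:design}) we may work on an event, of probability arbitrarily close to one, on which
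the conditions of Lemma \ref{lem:reg} on the $x_k$ hold with a fixed $K_0$. We bound the terms in
that lemma in turn.

First, $\sigma_j=\av{\mn_{jk}^2}^{1/2}=\bar O(\epsilon)$, and hence
$\av{x_k\mn_{jk}}=\bar O(\epsilon)$.

Second, if $q>0$, at most $MK^{-q}n$ entries in a row of $\tau$ exceed $K\nu$. If $q=0$, at most
$M$ entries are nonzero. For large $K$ and $n$ we can therefore use the threshold
$\lambda=K\nu(1+r\|\beta_j\|)=\bar O(\nu)$ in regression $j$.

Third,
\[
\min(|\ms_{jk}|,h)\le h^{1-\bar q}\Big(\tau_{jk}^{\bar q}
+(1+\|\beta_j\|)\sum_{l\le r}\tau_{j_lk}^{\bar q}\Big).
\]
The $L^2$ norm of $\av{a_k\tau_{jk}^{\bar q}}$ is at most $K\av{\tau_{jk}^{\bar q}}$. This is at
most $K/n$ if $q\le\bar q$. Otherwise $\bar q=1<q$, and it is at most $K\nu$ by H\"older's
inequality. By (\ref{eq:h}),
\begin{equation}\label{eq:sparse}
\av{(1+\|x_k\|)\min(|\ms_{jk}|,h)}=\bar O(\epsilon/\kappa+\nu).
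\end{equation}
Apply (\ref{eq:r1}) when $\kappa\le1$ and (\ref{eq:r2}) when $\kappa>1$. In both cases
$R_j=\bar O(\epsilon+\nu)$, which proves (a).

\medskip\noindent\emph{Step 3: reduction of part (b).}
It suffices to prove $R_j=o_p(\rho)$ for every nonrandom sequence of indices $j$. Indeed, this
gives $\max_jP(\|R_j\|>\eta\rho)\to0$ for each $\eta>0$. The fraction $f$ of indices in $I$ with
$\|R_j\|>\eta\rho$ is then $o_p(1)$. By H\"older's inequality and part (a),
\[
|R|_{4/3,I}^{4/3}\le(\eta\rho)^{4/3}+|R|_{2,I}^{4/3}f^{1/3}=(\eta\rho)^{4/3}+o_p(\rho^{4/3}).
\]

Fix such a sequence $j$. Passing to subsequences, assume that $\epsilon/\rho$ and $\kappa$
converge in $[0,\infty]$. If $\epsilon/\rho\to0$, part (a) suffices. Otherwise
$\rho\asymp\epsilon$, so $\nu=o(\epsilon)$ and $n\epsilon^q\to\infty$. We must then show that
$\hat A_j-\beta_j=o_p(\epsilon)$.

Suppose that $\kappa\to\infty$. By (\ref{eq:basic}) and Step 1,
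\[
\av{x_k\mn_{jk}}=\av{(x_k-x_k^0)\mn_{jk}}+A_J\Sigma_B\av{A_k\mn_{jk}}=o_p(\epsilon).
\]
The other terms in (\ref{eq:r2}) are $O_p(\nu+\epsilon/\kappa+\epsilon/\sqrt\kappa)$, and the
claim follows. By (\ref{eq:h}), $\kappa\to\infty$ if $\bar q=\min(q,1)$, and also if
$1/n=o(\rho)$. The only case left is that $\kappa$ is bounded and Assumption C holds.

\medskip\noindent\emph{Step 4: bounded $\kappa$.}
Let $g(w,y)=\ell_\kappa(w-y)-\ell_\kappa(w)$. This function is bounded by $|y|$, is 2-Lipschitz in
$w$, and is 1-Lipschitz in $y$. The vector $(\hat A_j-\beta_j)/\epsilon$ minimizes the convex
function
\[
\Phi(d)=\av{g((\ms_{jk}+\mn_{jk})/\epsilon,\;x_k'd)},\qquad \Phi(0)=0 .
\]
Put $\beta^0=(A_J')^{-1}A_j$, $\mw_k=(W_{jk}-\beta^{0\prime}W_{Jk})/\epsilon$ and
$\Phi^0(d)=\av{g(\mw_k,x_k^{0\prime}d)}$. Then
\begin{equation}\label{eq:Phi}
\sup_{\|d\|\le1}|\Phi(d)-\Phi^0(d)|\le\av{\|x-x^0\|}
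+2\av{\min(|\ms_{jk}|/\epsilon,\|x_k^0\|)}+2\av{|\mn_{jk}/\epsilon-\mw_k|}=o_p(1).
\end{equation}
For the second term, note that for each $\eta>0$ the fraction of a row of $\tau$ that exceeds
$\eta\epsilon$ is at most $M\eta^{-q}/(n\epsilon^q)\to0$. For the third, use (\ref{eq:basic}) and
$\beta_j-\beta^0=O_p(\epsilon)$.

Let $\mathcal G$ be the event that $A_J$ is invertible, $\|\beta^0\|\le K_0$,
$\av{\|x^0\|^4}\le K_0$ and $\av{x^0x^{0\prime}}\succeq I/K_0$. It is determined by $\cF$ and
$J$, and its $P$-probability is close to one for large $K_0$. Fix $\eta\in(0,1)$. We shall find
$c>0$ such that
\begin{equation}\label{eq:goal}
P^u\Big(\mathcal G,\ \inf_{\|d\|=\eta}\Phi^0(d)<c\Big)\to0 .
\end{equation}
Contiguity, (\ref{eq:Phi}) and convexity then give $\|\hat A_j-\beta_j\|<\eta\epsilon$ on
$\mathcal G$, outside an event of vanishing probability. This will complete the proof.

Work under $P^u$, conditionally on $\cF$ and $J$. All bounds below are uniform on $\mathcal G$.
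Write the $k$th row of $\cE$ as $(\Psi_k\xi)'$, and put
$\bar\Psi=\Psi_j-\sum_{l\le r}\beta^0_l\Psi_{j_l}$. Then $\mw_k=\xi'Q_k\xi-\mathrm{tr}\,Q_k$,
where $Q_k$ is the symmetric part of $\epsilon\bar\Psi'\Psi_k$. We have $\|\bar\Psi\|_\op\le K$,
$\|\bar\Psi\|\le K\sqrt m$ and $\|\sum_ky_k\Psi_k\|_\op\le M\|y\|$ for $y\in\mathbb R^n$. Hence
\begin{equation}\label{eq:Q}
\|Q_k\|_\op\le K\epsilon,\qquad \Big\|\sum_ky_kQ_k\Big\|\le K\|y\|,\qquad
\sum_k\sum_l(Q_k)_{ll}^2\le\epsilon^2M^2\|\bar\Psi\|^2\le K .
\end{equation}
The last bound uses the Cauchy--Schwarz inequality in each column and the fact that every column
of $\Psi$ has norm at most $M$.

Let $\tilde Q_k$ be $Q_k$ with its diagonal removed, and let $\tilde\mw_k=\xi'\tilde Q_k\xi$. By
(\ref{eq:Q}), $E\av{(\mw-\tilde\mw)^2}\le K/n$, so we may replace $\mw_k$ by $\tilde\mw_k$ in
$\Phi^0$. The first two bounds in (\ref{eq:Q}) also hold for the $\tilde Q_k$. The covariance
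matrix $\Omega$ of $\tilde\mw$ therefore satisfies $\|\Omega\|_\op\le K$.

Next we use a form of the central limit theorem for quadratic forms (compare de Jong, 1987). For
symmetric $Q$ with zero diagonal,
\begin{equation}\label{eq:cf}
\big|E\exp(\mathrm i\,\xi'Q\xi)-\exp(-\|Q\|^2)\big|\le K\|Q\|_\op\|Q\|^2 .
\end{equation}
To prove it, replace the $\xi_l$ by standard normal variables $z_l$ one at a time. The form is
affine in $\xi_l$, and its slope has third absolute moment at most
$K(\sum_{l'}Q_{ll'}^2)^{3/2}$. By Taylor's theorem the total change is at most
$K\sum_l(\sum_{l'}Q_{ll'}^2)^{3/2}\le K\|Q\|_\op\|Q\|^2$. The Gaussian form has the law of
$\sum_l\mu_l(z_l^2-1)$, where the $\mu_l$ are the eigenvalues of $Q$. Replacing each summand by an
$N(0,2\mu_l^2)$ variable costs at most $K\sum_l|\mu_l|^3\le K\|Q\|_\op\|Q\|^2$. Countably many
innovations are handled by truncating and taking $L^2$ limits.

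Let $\gamma\sim N(0,\Omega)$. Apply (\ref{eq:cf}) to linear combinations of two of the
$\tilde Q_k$. By tightness and L\'evy's continuity theorem, the bounded Lipschitz distance between
the laws of $(\tilde\mw_k,\tilde\mw_{k'})$ and $(\gamma_k,\gamma_{k'})$ tends to zero uniformly in
$k$ and $k'$. Fix $d$ with $\|d\|=\eta$ and put $y_k=x_k^{0\prime}d$. The first two moments of
$\av{g(\tilde\mw,y)}$ and $\av{g(\gamma,y)}$ then differ by $o(1)\av{1+|y|}^2=o(1)$. By the
Gaussian Poincar\'e inequality, $\av{g(\gamma,y)}$ has variance at most $4\|\Omega\|_\op/n$.
Consequently
\[
\Phi^0(d)=\av{Eg(\gamma_k,y_k)}+o_p(1).
\]
Since $\gamma_k$ is symmetric,
\[
2Eg(\gamma_k,y_k)=E\big[\ell_\kappa(\gamma_k-y_k)+\ell_\kappa(\gamma_k+y_k)
-2\ell_\kappa(\gamma_k)\big].
\]
The expression in brackets is nonnegative, and it is at least
$2(\ell_\kappa(y_k)-\kappa)-4|\gamma_k|$. By the Paley--Zygmund inequality, a fixed positive
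fraction of the $|y_k|$ exceed $\eta/\sqrt{2K_0}$. Both $\kappa$ and the variances of the
$\gamma_k$ are bounded, so for these indices the expectation is bounded away from zero. Thus
$\av{Eg(\gamma_k,y_k)}\ge3c$ for some $c>0$ that does not depend on $d$. Finally, $\Phi^0$ is
Lipschitz with constant $K_0^{1/4}$, so a finite net on the sphere gives (\ref{eq:goal}).
\hfill$\square$

\paragraph{Proof of Proposition \ref{prop:upper}.}
The estimates depend on $\hat\Lambda$ and $\hat F$ only through their column spaces. We may
therefore use the rotated versions in Lemma \ref{lem:block},
\[
\check\Lambda=\Lambda_o+\Delta^\Lambda,\quad \Delta^\Lambda=Z^\Lambda+R^\Lambda,\qquad
\check F=F_o+\Delta^F,\quad \Delta^F=Z^F+R^F .
\]
Note that $F_t'Z_i^\Lambda=v_{it}(T)$ and $\Lambda_i'Z_t^F=u_{it}(N)$. Put
$\alpha_\Lambda=T^{-1/2}+N_o^{-1/q}$ and $\alpha_F=N^{-1/2}+T_o^{-1/p}$. Both tend to zero. By
Lemma \ref{lem:block}(a), the rows of $\Delta^\Lambda$ are $O_p(\alpha_\Lambda)$, individually and
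in root mean square. Thus $\check\Lambda'\check\Lambda/N_o$ is within $O_p(\alpha_\Lambda)$ of
$\Lambda_o'\Lambda_o/N_o$, and $\check\Lambda^+\Lambda_o=I-D_\Lambda$ with
\[
D_\Lambda=\Big(\frac{\check\Lambda'\check\Lambda}{N_o}\Big)^{-1}
\frac{\Lambda_o'Z^\Lambda+\Lambda_o'R^\Lambda+\Delta^{\Lambda\prime}\Delta^\Lambda}{N_o}
=O_p(\alpha_\Lambda).
\]
Call a sequence $\rho$ \emph{admissible for $\Lambda$} if it meets the conditions of Lemma
\ref{lem:block}(b) for $X_\tall'$. In that case $\alpha_\Lambda=O(\rho)$. Part (b) of A$_q$ gives
$\Lambda_o'Z^\Lambda/N_o=O_p((N_oT)^{-1/2})$. H\"older's inequality with exponents $4$ and $4/3$
gives $\Lambda_o'R^\Lambda/N_o=o_p(\rho)$. So for admissible $\rho$,
\begin{equation}\label{eq:adm}
D_\Lambda=o_p(\rho),\qquad \check\Lambda_i=\Lambda_i+Z_i^\Lambda+o_p(\rho).
\end{equation}
The same definitions and statements apply to $\check F$ and $D_F$.

\medskip\noindent\emph{The tall and wide estimates.}
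The sequence $\rho_1=N_o^{-1/2}+T^{-1/2}$ is admissible for $\Lambda$, because $q<2$ and
$1/N_o=o(\rho_1)$. For any $t\le T$ let
\[
\hat f_t=\check\Lambda^+X_{o,t}=(I-D_\Lambda)F_t+
\Big(\frac{\check\Lambda'\check\Lambda}{N_o}\Big)^{-1}
\frac{(\Lambda_o+Z^\Lambda+R^\Lambda)'e_{o,t}}{N_o}.
\]
H\"older's inequality gives $R^{\Lambda\prime}e_{o,t}/N_o=o_p(\rho_1)$. Parts (c) and (d) of A$_p$
for $X_\tall$ give
\[
\frac{Z^{\Lambda\prime}e_{o,t}}{N_o}
=\Big(\frac{F'F}T\Big)^{-1}\frac1T\sum_{s\le T}F_s\,\frac1{N_o}\sum_{k\le N_o}e_{ks}e_{kt}
=O_p\Big(\frac1T+T^{-1/p}+\frac1{\sqrt{N_oT}}\Big)=o_p(\rho_1).
\]
The same argument applies to $\hat l_i=\check F^+X_{i,o}$ for any $i\le N$, with
$\rho_2=N^{-1/2}+T_o^{-1/2}$. Hence
\begin{equation}\label{eq:fl}
\hat f_t=F_t+\Lambda_o^+e_{o,t}+o_p(\rho_1),\qquad
\hat l_i=\Lambda_i+F_o^+e_{i,o}+o_p(\rho_2).
\end{equation}
Since $\hat C^\tall_{it}=\hat f_t'\check\Lambda_i$ and $\hat C^\wide_{it}=\check F_t'\hat l_i$,
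\begin{equation}\label{eq:tw}
\begin{aligned}
\hat C^\tall_{it}-C_{it}&=u_{it}(N_o)+v_{it}(T)+o_p(\rho_1),\\
\hat C^\wide_{it}-C_{it}&=u_{it}(N)+v_{it}(T_o)+o_p(\rho_2).
\end{aligned}
\end{equation}
This proves (a) for the observed cells.

\medskip\noindent\emph{The missing cells.}
Let
\[
\hat\Pi=\check F^+X_\bal\check\Lambda^{+\prime}
=(I-D_F)(I-D_\Lambda)'+\check F^+e_\bal\check\Lambda^{+\prime}.
\]
The matrices $e_\bal$, $e_\bal\Lambda_o$, $F_o'e_\bal$ and $F_o'e_\bal\Lambda_o$ all have norm
$O_p(\sqrt{N_oT_o})$. By the Cauchy--Schwarz inequality,
\[
\frac{\check F'e_\bal\check\Lambda-F_o'e_\bal\Lambda_o}{N_oT_o}
=O_p\Big(\frac{\alpha_F}{\sqrt{N_o}}+\frac{\alpha_\Lambda}{\sqrt{T_o}}
+\alpha_F\alpha_\Lambda\Big).
\]
It follows that
\begin{equation}\label{eq:Pi}
\hat\Pi=I-D_F-D_\Lambda'+F_o^+e_\bal\Lambda_o^{+\prime}+o_p(\alpha_F+\alpha_\Lambda).
\end{equation}
For a missing cell, $\rho_{it}\asymp N_o^{-1/2}+T_o^{-1/2}$ is admissible for both $\Lambda$ and
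$F$. Thus $\hat\Pi=I+o_p(\rho_{it})$. Since
$\hat C^{\mathrm{miss}}_{it}=\hat f_t'\hat\Pi^{-1}\hat l_i$, (\ref{eq:fl}) completes the proof of
(a).

\medskip\noindent\emph{The balanced block.}
Write $\rho=\rho_{it}$, and split the sequence according to the choice made in Step 4 of the
algorithm. Suppose first that $b=b_0$. Then $\hat C_{it}=\check F_t'\hat\Pi\check\Lambda_i$. By
(\ref{eq:Pi}) its error is
$O_p(\alpha_F+\alpha_\Lambda+(N_oT_o)^{-1/2})=O_p(\rho+b_0)$. Under the conditions of (c), $\rho$
is admissible for both $\Lambda$ and $F$. Then (\ref{eq:adm}) and (\ref{eq:Pi}) show that the
error is $u_{it}(N)+v_{it}(T)+w_{it}+o_p(\rho)$.

Suppose next that $b=d_T$. Since $T_o^{-1/2}\le d_T+T^{-1/2}$, part (b) follows from
(\ref{eq:tw}). If $d_T=o(\rho)$, then $T_o^{-1/2}=O(\rho)$, so $\rho_2=O(\rho)$ and
$w_{it}=o_p(\rho)$. It remains to show that $v_{it}(T_o)-v_{it}(T)=o_p(\rho)$. Along a subsequence
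with $T_o^{-1/2}=o(\rho)$, both terms are negligible. Along one with $T_o^{-1/2}\asymp\rho$, we
have $T_m/T=T_od_T^2\to0$. Then $\sum_{s>T_o}F_sF_s'=o_p(T)$ and
$\sum_{s>T_o}F_se_{is}=o_p(\sqrt T)$, which gives the claim. The case $b=d_N$ is symmetric.
\hfill$\square$

\bigskip
The lower bounds rest on the following identity, which hides a change in one loading inside the
errors. Let $\one$ be the vector of ones in $\mathbb R^n$, and let $\iota$ be a coordinate vector.

\begin{lemma}\label{lem:rot}
Let $(\zeta,\eta)$ be uniform on the circle of radius $\sqrt2$. Let $0\le q\le2$,
$0\le\delta\le n^{-1/q}$ and $|\beta|\le1$. Define
\[
\omega=(\delta\sqrt n)^{1/2},\qquad \phi=\arctan\big((\delta/\sqrt n)^{1/2}\big),\qquad
g=\omega\cos\phi\;\iota-\sin\phi\,(\one+\beta\iota).
\]
Then
\[
\zeta(\one+\beta\iota)+\eta\,\omega\iota\ \stackrel d=\
\zeta\cos\phi\,\big(\one+(\beta+\delta)\iota\big)+\eta g .
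\]
Moreover $\|g\|\le3\omega\le3$ and $\max_j\sum_k|g_jg_k|^q\le90$.
\end{lemma}

\paragraph{Proof of Lemma \ref{lem:rot}.}
On the left, replace $(\zeta,\eta)$ by
$(\zeta\cos\phi-\eta\sin\phi,\ \zeta\sin\phi+\eta\cos\phi)$, which has the same law. Since
$\omega\tan\phi=\delta$, the result is the right side. Next, $\sqrt n\tan\phi=\omega\le1$ and
$\|\one+\beta\iota\|\le2\sqrt n$, so $\|g\|\le3\omega$. All entries of $g$ but one are at most
$\tan\phi$ in absolute value, so $|g_jg_k|\le3\delta$ for $j\ne k$. For $q>0$ each row sum is
therefore at most $9^q+n(3\delta)^q\le90$. For $q=0$ we have $\delta=0$ and $g=0$.
\hfill$\square$

\paragraph{Proof of Proposition \ref{prop:lower}.}
We use two standard facts about the Kullback--Leibler divergence $\mathrm{KL}$ between two laws of
the data. First, suppose that $2\,\mathrm{KL}\le1/4+o(1)$ and that the targets differ by $\Delta$.
By Pinsker's inequality the total variation distance is at most $1/4+o(1)$. Under one of the two
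laws, any estimator then errs by at least $\Delta/2$ with probability at least $3/8-o(1)$. Second,
if a statistic tends to $N(0,1)$ under one law and to $N(a,1)$ under the other, then
$\liminf2\,\mathrm{KL}\ge a^2$. This follows from the data processing inequality and the lower
semicontinuity of $\mathrm{KL}$ under weak convergence.

Only the first coordinates $f_s$ of $F_s$ and $\lambda_k$ of $\Lambda_k$ will vary between models.
Let $\mathbf e_1,\dots,\mathbf e_{r-1}$ be the standard basis of $\mathbb R^{r-1}$. The other
coordinates of the factors, and those of the loadings, run periodically through the $r-1$ vectors
$lr\,\mathbf e_l$ and then through their negatives. They are set to zero for unit $i$ and for
period $t$. Their contribution is known and can be subtracted from the data, and
$C_{it}=f_t\lambda_i$. In all models below, the normalized Gram matrices of $F$, $F_o$, $\Lambda$
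and $\Lambda_o$ tend in probability to one diagonal matrix. Its diagonal entries are positive and
distinct, and the first is one. This gives property (iii) of $\mathcal M$.

\medskip\noindent\emph{Cells outside \textsc{bal}.}
Take $f\equiv1$, $\lambda\equiv1$ and $e=z$. Raising $f_t$ by $N_t^{-1/2}/2$, or raising
$\lambda_i$ by $T_i^{-1/2}/2$, gives $2\,\mathrm{KL}=1/4$. The larger of the two changes is at
least $\rho_{it}/(2\sqrt3)$, which proves (a) for these cells.

\medskip\noindent\emph{Two models for \textsc{bal}.}
Write $\rho=\rho_{it}$. For $0\le\vartheta\le1$ and $0\le\delta\le N_o^{-1/q}$, set
\[
\alpha=\frac{\vartheta}{N\rho},\qquad \gamma=\frac{\vartheta}{N_oT_o\rho},\qquad
\beta=\frac{\vartheta}{T\rho}-\frac{\delta T_o}T,\qquad \mu=\frac{\delta T_m}T .
\]
All four tend to zero. Apply Lemma \ref{lem:rot} with $n=N_o$ and with $\iota$ the coordinate
vector of unit $i$. Let $(\zeta_s,\eta_s)$, $s>T_o$, be independent copies of $(\zeta,\eta)$ that
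are independent of $z$. The two models are as follows, with $e=z$ in all cells not listed.
\[
\begin{array}{l|c|c}
 &\text{Model 0}&\text{Model 1}\\ \hline
f_s,\ s\le T_o & 1 & (1+\gamma)(1+\alpha1\{s=t\})\\
f_s,\ s>T_o & \zeta_s & \zeta_s\cos\phi\\
\lambda_k,\ k\le N_o & 1 & 1+(\beta+\delta)1\{k=i\}\\
\lambda_k,\ k>N_o & 1 & 1/(1+\gamma)\\
e_{o,s},\ s>T_o & z_{o,s}+\eta_s\omega\iota & z_{o,s}+\eta_sg
\end{array}
\]

Both models belong to $\mathcal M$. Given $\cF$, each $\eta_s$ is $(2-\zeta_s^2)^{1/2}$ times an
independent fair sign. Since $q<2$, we have $\|g\|\le3\omega\to0$. This gives Assumption C and
property (ii). The errors are conditionally independent across periods, and Lemma \ref{lem:rot}
bounds their cross-sectional covariances, so part (d) of Assumption A holds in both directions.
The error moments in part (a), and all of part (b), follow from Assumption C and boundedness. Part
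(c) follows from $\mathrm{Var}(\xi'Q\xi)\le K\|Q\|^2$ and the second bound in (\ref{eq:Q}) with
$\bar\Psi=\Psi_j$.

The two values of $C_{it}$ differ by
\begin{equation}\label{eq:Delta}
\Delta=(1+\gamma)(1+\alpha)(1+\beta+\delta)-1=(1+o(1))(\vartheta\rho+\mu).
\end{equation}
By Lemma \ref{lem:rot}, the observed rows $s>T_o$ of Model 1 have the law of
$\zeta_s(\one+\beta\iota)+\eta_s\omega\iota+z_{o,s}$. Given $(\zeta_s,\eta_s)$, this is a Gaussian
shift of the corresponding row of Model 0 by $\zeta_s\beta\iota$. By convexity of $\mathrm{KL}$
and $E\zeta_s^2=1$, these rows contribute at most $T_m\beta^2$ to $2\,\mathrm{KL}$.

In \textsc{wide}, the difference in means is a linear combination of the indicators of
\textsc{bal}, of period $t$ and of unit $i$. The coefficients are $\gamma$, $\alpha$ and
$\beta+\delta$, up to entrywise factors $1+o(1)$. The cosine of the angle between any two of these
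indicators is at most $\min(N_o,T_o)^{-1/2}$. Therefore
\begin{align}
2\,\mathrm{KL}&\le(1+o(1))\big[N_oT_o\gamma^2+N\alpha^2+T_o(\beta+\delta)^2+T_m\beta^2\big]
\nonumber\\
&=(1+o(1))\big[\vartheta^2+\delta^2T_oT_m/T\big].\label{eq:KL}
\end{align}
When $T_m>0$, the last term in brackets equals $\mu^2/d_T^2$.

\medskip\noindent\emph{Part (a) in \textsc{bal}.}
Let $b_1=\min(N_o^{-1/q},d_T)$ and $b_2=\min(T_o^{-1/p},d_N)$. Then $b\le2\max(b_1,b_2)$. Transposing
the construction where necessary, assume that $b_1\ge b_2$. If $b_1<\rho$, take $\vartheta=1/2$
and $\delta=0$. If $b_1\ge\rho$, then $d_T^2\ge1/T$, so $T_m/T\ge1/2$. In that case take
$\vartheta=0$ and $\mu=b_1/2$, which is allowed because it makes $\delta\le b_1$. In both cases
$2\,\mathrm{KL}\le1/4+o(1)$ and $\Delta\ge(1+o(1))(\rho+b)/6$. The first fact above gives (a).

\medskip\noindent\emph{Part (b).}
Take $\vartheta=\tilde\rho/\rho$ and $\delta=0$. By (\ref{eq:Delta}),
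$(\tilde C_{it}-1)/\tilde\rho$ tends to $N(0,1)$ in Model 0 and to $N(1,1)$ in Model 1. The second
fact and (\ref{eq:KL}) give $\liminf\tilde\rho/\rho\ge1$, so $\tilde\rho/\rho\to1$.

Suppose that $b/\rho\not\to0$. After transposing if necessary, there are a subsequence and a
constant $c\in(0,1]$ with $b_1\ge c\rho$. Then $T_m/T_o=Td_T^2\ge c^2$, so $T/T_m\le2/c^2$. Take
$\vartheta=1$ and $\mu=c^3\rho/2$, which makes $\delta\le c\rho\le b_1$. The limit in Model 1 is now
$N(1+c^3/2,\,1)$. The second fact and (\ref{eq:KL}) give $(1+c^3/2)^2\le1+c^4/4$, which is false.
\hfill$\square$

\paragraph{Proof of Corollary \ref{cor}.}
Part (a) combines Proposition \ref{prop:upper}(c) with Proposition \ref{prop:lower}(b) for
$\tilde\rho=\rho_{it}$. For (b) let $\tilde\rho^2=1/N+1/T$. Condition (\ref{eq:iff}) is equivalent
to the pair of conditions $\tilde\rho/\rho_{it}\to1$ and $b/\rho_{it}\to0$. When they hold,
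$w_{it}=o_p(\delta_{NT}^{-1})$ and Proposition \ref{prop:upper}(c) applies. Conversely,
$(u_{it}(N)+v_{it}(T))/\tilde\rho\dconv N(0,1)$ throughout $\mathcal M$. Proposition
\ref{prop:lower}(b) shows that both conditions are necessary for an estimator to have this limit.
\hfill$\square$

\paragraph{Proof of Proposition \ref{prop:att}.}
Apply Lemma \ref{lem:block} with $n=T$ and $m=N_o$. The estimator is unchanged if $\tilde F$ is
replaced by its rotated version $\check F$, with rows $\check F_s=F_s+\Lambda_o^+e_{o,s}+R_s$. Then
$\bar X_s=\check F_s'\bar\Lambda+\check\varepsilon_s$, where
$\check\varepsilon_s=\varepsilon_s-\bar\Lambda'R_s$. This gives the identity
\[
\hat\theta_t-\theta_t=\check\varepsilon_t-\check F_t'
\Big(\frac{\check F_o'\check F_o}{T_o}\Big)^{-1}\frac1{T_o}\sum_{s\le T_o}\check F_s\check\varepsilon_s .
\]
Use the lemma with $I=\{t\}$ and with $I=\{1,\dots,T_o\}$. For both sets,
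$|\check F-F|_{2,I}=o_p(1)$ and $|\check\varepsilon|_{2,I}=O_p(\rho_\theta+T^{-1/p})$. This proves
(a). It also shows that replacing $\check F$ by $F$ in the identity costs
$o_p(\rho_\theta+T^{-1/p})$. Under the conditions of (b), $|R|_{4/3,I}=o_p(\rho_\theta)$. H\"older's
inequality then allows $\check\varepsilon_s$ to be replaced by $\varepsilon_s$, which proves (b).

For (c), fix the last $r-1$ coordinates as in the proof of Proposition \ref{prop:lower}, setting
them to zero for period $t$. In all models below $f_s=1$ for $s\le T_o$. The first $r$ rows of $F$
are then linearly independent, and by periodicity $(F_o'F_o/T_o)^{-1}$ is bounded over all
$T_o\ge r$. The treated units have $\lambda_k=1$, errors $z$ and $Y_{ks}(1)=0$. Thus
$\theta_t=-f_t-\bar z_t$, where $\bar z_t\sim N(0,1/N_m)$ is independent of the observed data.

First take $f\equiv1$, $\lambda\equiv1$ and $e=z$. Because of $\bar z_t$, any estimator errs by at
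least $N_m^{-1/2}/2$ with probability above $1/3$. For the other two terms, reveal $\bar z_t$, so
that the problem is to estimate $f_t$. Raising $f_t$ by $N_o^{-1/2}/2$ gives $2\,\mathrm{KL}=1/4$,
which yields the term $N_o^{-1/2}$.

Finally, apply Lemma \ref{lem:rot} with $n=T$, exponent $p$, $\beta=0$, $\delta=T^{-1/p}$, and with
$\iota$ the coordinate vector of period $t$. Give each control unit $k$ an independent pair
$(\zeta_k,\eta_k)$. In Model 0 let $f=\one$, $\lambda_k=\zeta_k$, and let the error series be
$z_k+\eta_k\omega\iota$. In Model 1 let $f=\one+\delta\iota$, $\lambda_k=\zeta_k\cos\phi$, and let
the error series be $z_k+\eta_kg$. Assumptions C and D$_p$ are verified as before.

The observed data and $\bar z_t$ have the same joint law in the two models, while $f_t$ differs by
$\delta$. This yields the term $T^{-1/p}$, and taking the largest of the three bounds proves the
first claim. Moreover, the law of $(\tilde\theta_t-\theta_t)/\rho_\theta$ in Model 1 is its law in
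Model 0 shifted by $\delta/\rho_\theta$. If both sequences of laws are tight and all their limits
have mean zero, this shift must tend to zero. That proves the second claim.
\hfill$\square$

\end{document}
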